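\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\osc}{osc}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Dm}{\mathcal{D}_{\mathrm{mom}}}
\newcommand{\dc}{d_{\mathrm{CGH}}}
\newcommand{\dott}{\,\cdot\,}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Conserved metrics for the HS equation]{Conserved metrics for the Hunter--Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 35Q53, 35B35; Secondary: 35B40}
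\keywords{Hunter--Saxton equation, Lipschitz metric, conservative solution, uniform stability}

\begin{abstract}
The known Lipschitz estimates for conservative solutions of the Hunter--Saxton equation on the line have constants that tend to infinity with time. We show that the largest $L^\infty$ distance ever reached by two solutions is given by a closed formula in the initial data. The formula defines a metric for which the flow is an isometry. For solutions of equal energy it yields a sharp $L^\infty$ stability estimate that is uniform in time. A weighted version is a metric on the whole solution space, without any moment condition, and has Lipschitz constant $1+\lambda\abs t$ for any prescribed $\lambda>0$. We also construct a conserved metric on the set of all data with positive energy, and one that is locally bi-Lipschitz equivalent to the Wasserstein-type metric of Carrillo, Grunert, and Holden. The restrictions in these results are shown to be necessary.
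\end{abstract}
\maketitle

\section{Introduction}

We study the long-time stability of the Cauchy problem for the Hunter--Saxton (HS) equation \cite{HS}, written in the integrated and augmented form
\begin{subequations}\label{eq:HS}
\begin{align}
u_t+uu_x&=\frac14\int_{-\infty}^x d\mu-\frac14\int_x^\infty d\mu,\\
\mu_t+(u\mu)_x&=0.
\end{align}
\end{subequations}
As long as the solution is smooth, $\mu$ is the energy $u_x^2\,dx$. In general $u_x$ blows up in finite time while $u$ stays continuous, and energy may concentrate on a null set. The second equation keeps the concentrated energy in the system and thereby selects the conservative solution. The function $u$ alone does not determine the evolution. For instance, the data $(0,\alpha\delta_0)$ with $\alpha\ge0$ produce the kink
\begin{equation}\label{eq:kink}
k_\alpha(t,x)=\frac t2\max\Big\{-\frac\alpha2,\min\Big\{\frac{4x}{t^2},\frac\alpha2\Big\}\Big\},\qquad t\neq0.
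\end{equation}

Global weak solutions were constructed by Hunter and Zheng \cite{HZ}, Zhang and Zheng \cite{ZZ}, Bressan and Constantin \cite{BC}, and Bressan, Holden, and Raynaud \cite{BHR}. Uniqueness of conservative solutions is due to Grunert and Holden \cite{GH} and to Gao, Liu, and Wong \cite{GLW1}; see \cite{GL} for a recent extension. The kink describes every solution to leading order at large times \cite{GLW2}. Metrics that make the flow Lipschitz continuous were found in \cite{BC} for dissipative solutions, in \cite{BHR} for conservative ones, in \cite{N} for the two-component system, and in \cite{GN,GT1,GT2} for $\alpha$-dissipative solutions. The bounds on the Lipschitz constant in these papers grow at least exponentially in time. Carrillo, Grunert, and Holden \cite{CGH} reduced the growth to a quadratic one in the conservative case, and to a linear one for data of equal energy, under a moment condition on $\mu$. To our knowledge these are the best rates available.

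The purpose of this paper is to determine how much growth is needed. Writing $T_t$ for the solution operator, we look for metrics $\delta$ with
\begin{equation}\label{eq:lip}
\delta(T_tX_1,T_tX_2)\le K(t)\,\delta(X_1,X_2)
\end{equation}
and $K$ as small as possible. We call $\delta$ \emph{conserved} if $\delta(T_tX_1,T_tX_2)=\delta(X_1,X_2)$ for all $t\in\Real$.

The solution space $\D$ consists of the pairs $X=(u,\mu)$ in which $u\in L^\infty(\Real)$, $u_x\in L^2(\Real)$, and $\mu$ is a finite nonnegative Radon measure with absolutely continuous part $u_x^2\,dx$. For $X\in\D$ we write
\begin{equation*}
C=\mu(\Real),\qquad F(x)=\mu((-\infty,x)),\qquad G(x)=F(x)-\frac C2 .
\end{equation*}
If $C>0$, we also put
\begin{equation*}
\chi(\eta)=\sup\{x\mid F(x)<\eta\},\qquad \U(\eta)=u(\chi(\eta)),\qquad \eta\in(0,C),
\end{equation*}
and $\hat\chi=\chi(C\dott)$, $\hat\U=\U(C\dott)$. An index on $X$ is inherited by all these quantities. The metric of \cite{CGH} is
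\begin{equation*}
\dc(X_1,X_2)=\Vert\hat\U_1-\hat\U_2\Vert_{L^\infty(0,1)}+\Vert\hat\chi_1-\hat\chi_2\Vert_{L^1(0,1)}+\abs{C_1-C_2}.
\end{equation*}
It is defined on $\Dm=\{X\in\D\mid C>0,\ \int\abs x\,d\mu<\infty\}$, and the main theorem of \cite{CGH} is \eqref{eq:lip} with $K(t)=1+t+t^2/8$.

The metric $\dc$ compares points that carry the same fraction of the total energy. We instead compare every point of one solution with every point of the other. To explain why, take two smooth solutions and a characteristic $x_j(t)$ of each, and let $v_j$ and $g_j$ be the values of $u_j$ and $G_j$ along it. The differences $x=x_1-x_2$, $v=v_1-v_2$, and $g=g_1-g_2$ satisfy
\begin{equation*}
\dot x=v,\qquad \dot v=\frac g2,\qquad \dot g=0,
\end{equation*}
so $v^2-xg$ is constant in time. If the two characteristics meet, this constant is the value of $(u_1-u_2)^2$ at the meeting point. But $v^2-xg$ is also the discriminant of the polynomial $t\mapsto x(t)$, so they do meet whenever it is positive. Thus one expects that $\sup_{t\in\Real}\norm{u_1(t)-u_2(t)}_{L^\infty}$ equals $d_0(X_1,X_2)$, where
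\begin{equation}\label{eq:d0}
d_0(X_1,X_2)^2=\sup_{x,y\in\Real}\Big\{\big(u_1(x)-u_2(y)\big)^2-(x-y)\big(G_1(x)-G_2(y)\big)\Big\}
\end{equation}
involves only the data.

\medskip
There are four results. The first, Theorem~\ref{thm:main}, proves this identity for all data in $\D$, regardless of wave breaking. Hence $d_0$ is conserved and dominates the $L^\infty$ distance. It is finite on each of the sets
\begin{equation*}
\D_C=\Big\{X\in\D\Bigm| \mu(\Real)=C,\ \sup_{R>0}R\,\mu(\{\abs x\ge R\})<\infty\Big\},\qquad C\ge0,
\end{equation*}
whose union is strictly larger than $\Dm$. The same theorem gives, for each $\lambda>0$, an explicit metric $d_\lambda$ on all of $\D$ which dominates the $L^\infty$ distance and satisfies \eqref{eq:lip} with $K(t)=1+\lambda\abs t$.

The second, Theorem~\ref{thm:compare}, bounds these metrics from above and below by classical distances. In particular, any two solutions of equal energy satisfy
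\begin{equation}\label{eq:uniform}
\sup_{t\in\Real}\norm{u_1(t)-u_2(t)}_{L^\infty}^2\le \varepsilon^2+2\varepsilon\osc u_1(0)+\norm{F_1(0)-F_2(0)}_{L^1},
\end{equation}
where $\varepsilon=\norm{u_1(0)-u_2(0)}_{L^\infty}$ and $\osc u=\sup u-\inf u$. None of the constants in \eqref{eq:uniform} can be lowered.

The third, Theorem~\ref{thm:conserved}, allows different energies. On $\D_+=\{X\in\D\mid C>0\}$ there is a conserved metric that describes uniform convergence of $u$ together with narrow convergence of $\mu$. On $\Dm$ there is a conserved metric that is locally bi-Lipschitz equivalent to $\dc$. Thus the factor $1+t+t^2/8$ can be replaced by $1$, either without the moment condition or without leaving the local Lipschitz class of $\dc$.

The fourth, Theorem~\ref{thm:optimal}, shows that the restrictions are necessary. A metric that dominates the $L^\infty$ distance needs at least linear growth, both when the energy varies and when the tail condition is dropped. A metric with the topology just described needs an unbounded $K$ as soon as zero energy is admitted.

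We rely on the Lagrangian solution formula of \cite{BHR} and, for the comparison with $\dc$, on the pseudo inverses of \cite{CGH}. The infinitesimal version of our invariant is known: it is the relation $U_\xi^2=y_\xi H_\xi$, whose persistence is used in \cite{BHR,N}. What is new is its use for finite differences between two solutions. The second term in \eqref{eq:d0} is of a type familiar from monotone operator theory, where it appears in Fitzpatrick's function \cite{F} and Vladimirov's pseudo-distance \cite{V}. Weighted suprema along orbits and global cross-sections are standard devices in dynamical systems, see, e.g., \cite{BS}. The point here is that they can be computed in closed form and estimated.

\section{The conserved metrics for the Hunter--Saxton equation}

Two examples show what is to be expected.

\begin{example}\label{ex:kink}
(i) Let $X_1=(0,\alpha\delta_0)$ and $X_2=(0,\alpha\delta_R)$ with $\alpha,R>0$. The solutions are the kink \eqref{eq:kink} and its translate by $R$, so
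\begin{equation*}
\norm{u_1(t)-u_2(t)}_{L^\infty}=\min\Big\{\frac{\alpha\abs t}2,\frac{2R}{\abs t}\Big\}.
\end{equation*}
The maximum over $t$ is $\sqrt{\alpha R}$. This agrees with \eqref{eq:d0}, where the supremum is approached as $x\downarrow0$ with $y=R$. Since $\norm{F_1-F_2}_{L^1}=\alpha R$, equality holds in \eqref{eq:uniform}.

(ii) Let $X_j=(0,\alpha_j\delta_0)$ with $\alpha_1,\alpha_2>0$. At time $t$ we have $\hat\chi_j=\frac{t^2}4\alpha_j(\eta-\frac12)$ and $\hat\U_j=\frac t2\alpha_j(\eta-\frac12)$, whence
\begin{equation*}
\dc(T_tX_1,T_tX_2)=\Big(1+\frac{\abs t}4+\frac{t^2}{16}\Big)\dc(X_1,X_2).
\end{equation*}
So the quadratic growth in \cite{CGH} cannot be removed without changing the metric.
\end{example}

\begin{example}\label{ex:boost}
Let $u_1(x)=-\max\{0,\min\{x,1\}\}$ and $u_2=u_1+\varepsilon$ with $\varepsilon>0$, and let $\mu_1=\mu_2$ be Lebesgue measure on $[0,1]$. Both solutions break at $t=2$, and $u_2(t,x)=u_1(t,x-\varepsilon t)+\varepsilon$. Hence $\dc(T_tX_1,T_tX_2)=(1+\abs t)\varepsilon$ is unbounded, although the energies agree. The choice $x=1$, $y=0$ in \eqref{eq:d0} gives
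\begin{equation*}
d_0(X_1,X_2)^2\ge(1+\varepsilon)^2-1=\varepsilon^2+2\varepsilon,
\end{equation*}
which is the right-hand side of \eqref{eq:uniform}.
\end{example}

We turn to general data. The only fact about \eqref{eq:HS} that we take from the literature is the following description of the solution.

\begin{proposition}[\cite{BHR}; see also {\cite[Sec.~2]{CGH}}]\label{prop:BHR}
Given $X=(u,\mu)\in\D$, let $y_0(\xi)=\sup\{x\mid x+F(x)<\xi\}$, $H(\xi)=\xi-y_0(\xi)$, $U_0=u\circ y_0$, and
\begin{equation}\label{eq:lagr}
y(t,\xi)=y_0+tU_0+\frac{t^2}4\Big(H-\frac C2\Big),\qquad U(t,\xi)=U_0+\frac t2\Big(H-\frac C2\Big).
\end{equation}
The functions $H$ and $y(t,\dott)$ are Lipschitz continuous and nondecreasing, $H(-\infty)=0$, $H(\infty)=C$, and $y(t,\xi)-\xi$ is bounded in $\xi$. The relations
\begin{equation*}
u(t,y(t,\xi))=U(t,\xi),\qquad \mu(t)=y(t,\dott)_\#(H_\xi\,d\xi)
\end{equation*}
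define an element $T_tX=(u(t),\mu(t))$ of $\D$. This is the conservative solution of \eqref{eq:HS} with $T_0X=X$.
\end{proposition}

The references treat $t\ge0$. Negative times follow from the symmetry $(t,u,\mu)\mapsto(-t,-u,\mu)$, under which \eqref{eq:lagr} keeps its form. From now on, a symbol without a time argument refers to the data.

We avoid relabeling by working with the set traced out by the Lagrangian variables.

\begin{definition}
The graph of $X\in\D$ is
\begin{equation*}
\Gamma(X)=\{(x,u(x),g)\in\Real^3\mid x\in\Real,\ G(x)\le g\le G(x+)\}.
\end{equation*}
For $p=(x,v,g)\in\Real^3$ and $t\in\Real$ we set
\begin{equation*}
A_tp=\Big(x+tv+\frac{t^2}4g,\ v+\frac t2g,\ g\Big),\qquad q(p)=v^2-xg.
\end{equation*}
\end{definition}

The maps $A_t$ are linear, and expanding the products gives
\begin{equation}\label{eq:inv}
A_tA_s=A_{t+s},\qquad q(A_tp)=q(p).
\end{equation}

\begin{lemma}\label{lem:graph}
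Let $X\in\D$. Then $\Gamma(T_tX)=A_t\Gamma(X)$ for all $t\in\Real$. Moreover, any two points $(x,v,g)$ and $(x',v',g')$ of $\Gamma(X)$ satisfy
\begin{equation}\label{eq:order}
(v-v')^2\le(x-x')(g-g').
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and $x$. The set $\{\xi\mid y(t,\xi)=x\}$ is a nonempty compact interval $[\xi_-,\xi_+]$. By the definition of $\mu(t)$ we have $F(t,x)=H(\xi_-)$ and $F(t,x+)=H(\xi_+)$, and $H$ takes all intermediate values on $[\xi_-,\xi_+]$. Therefore
\begin{equation*}
\Gamma(T_tX)=\Big\{\Big(y(t,\xi),U(t,\xi),H(\xi)-\frac C2\Big)\Bigm|\xi\in\Real\Big\}.
\end{equation*}
By \eqref{eq:lagr}, this is the image under $A_t$ of the same set at $t=0$.

Inequality \eqref{eq:order} is trivial for $x=x'$. For $x>x'$, the Cauchy--Schwarz inequality and $u_x^2\,dx\le\mu$ give
\begin{equation*}
(v-v')^2\le(x-x')\,\mu((x',x))=(x-x')\big(G(x)-G(x'+)\big)\le(x-x')(g-g').\qedhere
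\end{equation*}
\end{proof}

Since $\Gamma(X)$ determines $X$, the maps $T_t$ form a group. Since $\abs g\le C/2$ on $\Gamma(X)$ and $\sup\abs g=C/2$, we also obtain
\begin{equation}\label{eq:growth}
\Big|\norm{u(t)}_{L^\infty}-\frac{C\abs t}4\Big|\le\norm{u}_{L^\infty}.
\end{equation}
Next let $0<\eta<C$. The point $(\chi(\eta),\U(\eta),\eta-C/2)$ is the leftmost point of $\Gamma(X)$ on the level $g=\eta-C/2$. By \eqref{eq:order}, all points of $\Gamma(X)$ on this level have the same $v$, so $A_t$ acts on them as a translation. This recovers the formulas of \cite{CGH}:
\begin{equation}\label{eq:pseudo}
\hat\chi(t,\eta)=\hat\chi(\eta)+t\,\hat\U(\eta)+\frac{t^2}4C\Big(\eta-\frac12\Big),\qquad
\hat\U(t,\eta)=\hat\U(\eta)+\frac t2C\Big(\eta-\frac12\Big).
\end{equation}
In particular, $\Dm$ is invariant under the flow.

To measure the distance between energy measures of possibly different mass, we use the L\'evy distance of the centered distribution functions,
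\begin{multline*}
\ell(X_1,X_2)=\inf\{r>0\mid G_1(x)\le G_2(x+r)+r\\
\text{and }G_2(x)\le G_1(x+r)+r\text{ for all }x\}.
\end{multline*}
Letting $x\to\infty$ shows that $\abs{C_1-C_2}\le2\ell$. It then follows from the classical properties of the L\'evy distance that $\ell(X_n,X)\to0$ if and only if $\mu_n\to\mu$ narrowly, that is, against all bounded continuous functions. Our reference distance on $\D$ is
\begin{equation*}
d_E(X_1,X_2)=\norm{u_1-u_2}_{L^\infty}+\ell(X_1,X_2).
\end{equation*}

\begin{definition}\label{def:d}
Let $\lambda\ge0$. For $p=(x,v,g)$ put $\Phi_\lambda(p)=0$ if $q(p)\le0$, and
\begin{equation*}
\Phi_\lambda(p)=\sqrt{q(p)}\,\Big(1+\frac{2\lambda\abs x}{\abs v+\sqrt{q(p)}}\Big)^{-1}\qquad\text{if }q(p)>0.
\end{equation*}
For $X_1,X_2\in\D$ define
\begin{equation*}
d_\lambda(X_1,X_2)=\sup\{\Phi_\lambda(p_1-p_2)\mid p_1\in\Gamma(X_1),\ p_2\in\Gamma(X_2)\}\in[0,\infty].
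\end{equation*}
\end{definition}

For $\lambda=0$ this agrees with \eqref{eq:d0}. Indeed, $q(p_1-p_2)$ is nonnegative when $x_1=x_2$, and it is affine in each $g_j$. Thus it suffices to consider $g_j=G_j(x_j)$ and $g_j=G_j(x_j+)$, and points of the second kind are limits of points of the first kind.

\begin{theorem}\label{thm:main}
Let $\lambda\ge0$ and $X_1,X_2\in\D$. Then
\begin{equation}\label{eq:identity}
d_\lambda(X_1,X_2)=\sup_{t\in\Real}\frac{\norm{u_1(t)-u_2(t)}_{L^\infty}}{1+\lambda\abs t},
\end{equation}
and
\begin{equation}\label{eq:mainlip}
d_\lambda(T_tX_1,T_tX_2)\le(1+\lambda\abs t)\,d_\lambda(X_1,X_2),\qquad t\in\Real.
\end{equation}
For $\lambda>0$, $d_\lambda$ is a metric on $\D$. For each $C\ge0$, the set $\D_C$ consists exactly of the elements of $\D$ at finite $d_0$ distance from $(0,C\delta_0)$. It is invariant under the flow, and $d_0$ is a conserved metric on it.
\end{theorem}

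\begin{proof}
For $p=(x,v,g)$ write $A_tp=(x(t),v(t),g)$. We claim that
\begin{equation}\label{eq:Phi}
\Phi_\lambda(p)=\sup\Big\{\frac{\abs{v(t)}}{1+\lambda\abs t}\Bigm| t\in\Real,\ x(t)=0\Big\},
\end{equation}
with the convention $\sup\emptyset=0$. By \eqref{eq:inv}, $v(t)^2=q(p)$ at every zero of $x(\dott)$. So both sides vanish if $q(p)\le0$. If $q(p)>0$, we must show that $x(\dott)$ has a real zero, and that the smallest modulus of a zero is $2\abs x/(\abs v+\sqrt{q(p)})$. This is clear if $x=0$. If $x\ne0$, the zeros are the reciprocals of the nonzero roots of $xs^2+vs+g/4=0$. The roots are $(-v\pm\sqrt{q(p)})/(2x)$, and the larger of their moduli is $(\abs v+\sqrt{q(p)})/(2\abs x)>0$. This proves \eqref{eq:Phi}.

Let $\Sigma=\{p_1-p_2\mid p_j\in\Gamma(X_j)\}$. By Lemma~\ref{lem:graph} and linearity, $A_t\Sigma$ is the corresponding set for $T_tX_1$ and $T_tX_2$. Hence
\begin{equation}\label{eq:collision}
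\{u_1(t,z)-u_2(t,z)\mid z\in\Real\}=\{v(t)\mid p\in\Sigma,\ x(t)=0\}.
\end{equation}
Taking the supremum of \eqref{eq:Phi} over $p\in\Sigma$ gives \eqref{eq:identity}.

By \eqref{eq:identity} and the group property,
\begin{equation*}
d_\lambda(T_tX_1,T_tX_2)=\sup_{s\in\Real}\frac{\norm{u_1(s)-u_2(s)}_{L^\infty}}{1+\lambda\abs{s-t}}.
\end{equation*}
Since $1+\lambda\abs s\le(1+\lambda\abs t)(1+\lambda\abs{s-t})$, we obtain \eqref{eq:mainlip}, with equality for $\lambda=0$.

Symmetry and the triangle inequality follow from \eqref{eq:identity}. That $d_\lambda$ separates points is a consequence of
\begin{equation}\label{eq:lower}
\norm{u_1-u_2}_{L^\infty}\le d_\lambda(X_1,X_2),\qquad \ell(X_1,X_2)\le(1+2\lambda)\,d_\lambda(X_1,X_2).
\end{equation}
The first bound comes from $t=0$ in \eqref{eq:identity}. For the second, let $0<r<\ell(X_1,X_2)$. After exchanging the indices if necessary, there is a $z$ with $G_1(z)>G_2(z+r)+r$. Then $\Sigma$ contains a point $p=(-r,v,g)$ with $g>r$. It satisfies $q(p)>r^2$, and therefore $\Phi_\lambda(p)\ge r/(1+2\lambda)$.

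It remains to discuss finiteness. By \eqref{eq:growth} and \eqref{eq:identity}, $d_\lambda$ is finite if $\lambda>0$, and $d_0(X_1,X_2)=\infty$ if $C_1\neq C_2$. Now let $X\in\D$ have energy $C$, and apply \eqref{eq:d0} to $X$ and $(0,C\delta_0)$. The term $-(x-y)(G_1(x)-G_2(y))$ equals $(x-y)\mu([x,\infty))$ for $y>0$ and $(y-x)\mu((-\infty,x))$ for $y\le0$. Maximizing over $y$, we find
\begin{equation}\label{eq:tokink}
d_0\big(X,(0,C\delta_0)\big)^2=\sup_{x\in\Real}\Big\{u(x)^2+\max\big\{x\,\mu([x,\infty)),\,-x\,\mu((-\infty,x))\big\}\Big\}.
\end{equation}
This is finite exactly when $X\in\D_C$. By the triangle inequality, $d_0$ is finite on $\D_C\times\D_C$. Finally, $T_t(0,C\delta_0)$ has compactly supported energy, so it belongs to $\D_C$. If $X\in\D_C$, then $T_tX$ is at finite distance from it, and thus $T_tX\in\D_C$.
\end{proof}

To turn Theorem~\ref{thm:main} into a stability estimate, we need upper bounds for $q(p_1-p_2)$. For $b\ge0$ let
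\begin{equation*}
\psi_b(v)=v^2-(\abs v-b)_+^2 .
\end{equation*}
This is a nondecreasing function of $\abs v$, and $\psi_b(v)\le2b\abs v$.

\begin{lemma}\label{lem:key}
Let $p_j=(x_j,v_j,g_j)\in\Gamma(X_j)$ and $p=p_1-p_2=(x,v,g)$. Put $\omega=\min\{\osc u_1,\osc u_2\}$.

\textup{(i)} With $\varepsilon=\norm{u_1-u_2}_{L^\infty}$ we have $\abs v\le\varepsilon+\omega$ and
\begin{equation*}
q(p)\le\psi_\varepsilon(v)+\int_{x_2}^{x_1}(G_2-G_1)(z)\,dz .
\end{equation*}

\textup{(ii)} If $C_1=C_2=C>0$ and $a=\norm{\U_1-\U_2}_{L^\infty(0,C)}$, then $\abs v\le a+\omega$ and
\begin{equation*}
q(p)\le\psi_a(v)+\norm{\chi_1-\chi_2}_{L^1(0,C)} .
\end{equation*}
\end{lemma}

\begin{proof}
All statements are symmetric in the two indices.

(i) The bound on $\abs v$ is the triangle inequality. If $x_1=x_2$, then $\abs v\le\varepsilon$ and $q(p)=v^2=\psi_\varepsilon(v)$. So assume $x_1>x_2$, and let $x_2<z<x_1$. By \eqref{eq:order},
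\begin{equation*}
(v_1-u_1(z))^2\le(x_1-z)(g_1-G_1(z)),\qquad (u_2(z)-v_2)^2\le(z-x_2)(G_2(z)-g_2),
\end{equation*}
and all four factors on the right are nonnegative. Since $\abs v\le\varepsilon+\abs{v_1-u_1(z)}+\abs{u_2(z)-v_2}$, the Cauchy--Schwarz inequality in $\Real^2$ yields
\begin{equation*}
(\abs v-\varepsilon)_+^2\le x\big(g+G_2(z)-G_1(z)\big).
\end{equation*}
Averaging over $z\in(x_2,x_1)$, an interval of length $x$, proves the claim.

(ii) Let $\eta_j=g_j+C/2\in[0,C]$. By \eqref{eq:order},
\begin{equation}\label{eq:Ulimit}
(v_j-\U_j(\eta))^2\le(x_j-\chi_j(\eta))(\eta_j-\eta),\qquad \eta\in(0,C).
\end{equation}
The monotone function $\chi_j$ is bounded near $\eta_j$. This is clear if $0<\eta_j<C$. If $\eta_j=0$, then $\chi_j\ge x_j$, and if $\eta_j=C$, then $\chi_j\le x_j$. Thus $\U_j(\eta)\to v_j$ as $\eta\to\eta_j$. As $p_j$ was arbitrary, $\U_j$ is continuous, so $\abs{\U_1-\U_2}\le a$ everywhere on $(0,C)$. It follows that
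\begin{equation*}
\abs v=\lim_{\eta\to\eta_2}\abs{v_1-\U_2(\eta)}\le\osc u_1+a,
\end{equation*}
and the same holds with $\osc u_2$. It also follows that $\abs v\le a$ if $\eta_1=\eta_2$, and in that case $q(p)=\psi_a(v)$. If $\eta_1>\eta_2$, we combine the two inequalities \eqref{eq:Ulimit} as in (i) to get
\begin{equation*}
(\abs v-a)_+^2\le g\big(x+\chi_2(\eta)-\chi_1(\eta)\big),\qquad \eta_2<\eta<\eta_1.
\end{equation*}
Averaging over this interval, which has length $g$, finishes the proof.
\end{proof}

\begin{theorem}\label{thm:compare}
Let $X_1,X_2\in\D$, and let $\varepsilon$, $a$, and $\omega$ be as in Lemma~\ref{lem:key}. All distances below are evaluated at $(X_1,X_2)$.

\textup{(i)} For $\lambda>0$ and $\bar C=(C_1+C_2)/2$,
\begin{equation*}
\frac{d_E}{2+2\lambda}\le d_\lambda\le\max\Big\{1,\frac1\lambda\Big\}\Big(2d_E+\sqrt{\bar Cd_E}\Big).
\end{equation*}
In particular, $d_\lambda(X_n,X)\to0$ if and only if $u_n\to u$ uniformly and $\mu_n\to\mu$ narrowly.

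\textup{(ii)} If $C_1=C_2=C>0$, then, with $b=\min\{\varepsilon,a\}$,
\begin{equation*}
\max\{\varepsilon,a,\ell\}\le d_0\le\big(b^2+2b\,\omega+\norm{F_1-F_2}_{L^1}\big)^{1/2}.
\end{equation*}
Consequently \eqref{eq:uniform} holds, and for $X_1,X_2\in\Dm$ of equal energy $C$,
\begin{equation}\label{eq:fromCGH}
\sup_{t\in\Real}d_E(T_tX_1,T_tX_2)\le2\big(\dc^2+(2\omega+C)\,\dc\big)^{1/2}.
\end{equation}
\end{theorem}

\begin{proof}
(i) The lower bound is \eqref{eq:lower}. For the upper bound we first estimate the integral in Lemma~\ref{lem:key}\,(i). By symmetry assume $x_1\ge x_2$, and let $r>\ell$. From $G_2(z)\le G_1(z+r)+r$ we get
\begin{equation*}
\int_{x_2}^{x_1}(G_2-G_1)\,dz\le r\abs x+\int_\Real\big(G_1(z+r)-G_1(z)\big)\,dz=r(\abs x+C_1).
\end{equation*}
From $G_1(z)\ge G_2(z-r)-r$ we get the same bound with $C_2$. Averaging the two and letting $r\downarrow\ell$, we obtain
\begin{equation}\label{eq:qbound}
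q(p)\le2\varepsilon\abs v+\ell(\abs x+\bar C),\qquad p=(x,v,g)\in\Sigma .
\end{equation}
Now fix $(t,z)$ and let $w=u_1(t,z)-u_2(t,z)$. By \eqref{eq:collision} there is a $p\in\Sigma$ with $A_tp=(0,w,g)$. Then $\abs g\le\bar C$, $q(p)=w^2$, and
\begin{equation*}
p=A_{-t}(0,w,g)=\Big(-tw+\frac{t^2}4g,\ w-\frac t2g,\ g\Big).
\end{equation*}
Inserting this into \eqref{eq:qbound} gives
\begin{align*}
w^2&\le(2\varepsilon+\ell\abs t)\abs w+\bar C\Big(\varepsilon\abs t+\ell+\ell\,\frac{t^2}4\Big)\\
&\le2d_E(1+\abs t)\abs w+\bar Cd_E(1+\abs t)^2 .
\end{align*}
Hence $\abs w\le(1+\abs t)\big(2d_E+\sqrt{\bar Cd_E}\big)$. The upper bound follows from \eqref{eq:identity}, because $1+\abs t\le\max\{1,1/\lambda\}(1+\lambda\abs t)$.

(ii) The bounds $\varepsilon\le d_0$ and $\ell\le d_0$ are \eqref{eq:lower}. The points $(\chi_j(\eta),\U_j(\eta),\eta-C/2)$ give $q(p_1-p_2)=(\U_1(\eta)-\U_2(\eta))^2$, so $a\le d_0$. For the upper bound, note that $G_1-G_2=F_1-F_2$. Note also that $\norm{F_1-F_2}_{L^1}=\norm{\chi_1-\chi_2}_{L^1(0,C)}$, as both equal the area between the graphs of $F_1$ and $F_2$. Thus Lemma~\ref{lem:key} gives, for all $p\in\Sigma$,
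\begin{equation*}
q(p)\le\psi_b(b+\omega)+\norm{F_1-F_2}_{L^1}=b^2+2b\,\omega+\norm{F_1-F_2}_{L^1}.
\end{equation*}
Together with \eqref{eq:identity} this proves \eqref{eq:uniform}, the case $C=0$ being trivial. Finally, \eqref{eq:fromCGH} holds because $d_E\le2d_0$, $d_0$ is conserved, and $\dc=a+\norm{F_1-F_2}_{L^1}/C$ for equal energies.
\end{proof}

\begin{remark}
Equality holds in \eqref{eq:uniform} in Example~\ref{ex:kink}\,(i) and, for every $\varepsilon>0$, in Example~\ref{ex:boost}. So none of its three constants can be lowered. In Example~\ref{ex:boost} we have $d_E=\dc=\varepsilon$, while the point $p=(1,-1-\varepsilon,1)$ shows that $d_\lambda\ge\sqrt{2\varepsilon}/(1+2\lambda)$. Thus the exponent $1/2$ in the upper bounds for $d_\lambda$ is optimal, and $d_\lambda$ is not locally Lipschitz equivalent to $d_E$ or $\dc$.
\end{remark}

The distance $d_0$ is infinite between data of different energy. To obtain conserved metrics on larger sets, we read off a time coordinate from the data. For $X\in\D_+$ let
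\begin{equation*}
\tau(X)=\frac{24}C\int_0^1\Big(\eta-\frac12\Big)\hat\U(\eta)\,d\eta,\qquad PX=T_{-\tau(X)}X .
\end{equation*}
By \eqref{eq:pseudo} and $\int_0^1(\eta-\frac12)^2d\eta=\frac1{12}$,
\begin{equation}\label{eq:clock}
\tau(T_tX)=\tau(X)+t,\qquad P(T_tX)=PX .
\end{equation}
Given a metric $\delta$ on an invariant subset of $\D_+$, define
\begin{equation*}
\delta^*(X_1,X_2)=\abs{\tau(X_1)-\tau(X_2)}+\delta(PX_1,PX_2).
\end{equation*}
For $\delta=d_1$ and $\delta=\dc$ this is again an explicit expression in the data, by Lemma~\ref{lem:graph} and \eqref{eq:pseudo}.

\begin{theorem}\label{thm:conserved}
\textup{(i)} $d_1^*$ is a conserved metric on $\D_+$. For $X_n,X\in\D_+$ we have $d_1^*(X_n,X)\to0$ if and only if $u_n\to u$ uniformly and $\mu_n\to\mu$ narrowly.

\textup{(ii)} $\dc^*$ is a conserved metric on $\Dm$. For every $R\ge1$ there is a constant $M_R$ such that
\begin{equation*}
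M_R^{-1}\dc\le\dc^*\le M_R\,\dc
\end{equation*}
on $\mathcal B_R=\{X\in\Dm\mid R^{-1}\le C\le R,\ \norm u_{L^\infty}\le R\}$.
\end{theorem}

\begin{proof}
The map $X\mapsto(\tau(X),PX)$ is injective, since $X=T_{\tau(X)}PX$. So $\delta^*$ is a metric, and it is conserved by \eqref{eq:clock}.

(i) By Theorem~\ref{thm:compare}\,(i), $d_1$ and $d_E$ define the same topology. It suffices to show that $\tau$ and $(t,X)\mapsto T_tX$ are continuous in this topology, for then both $X\mapsto(\tau(X),PX)$ and its inverse are continuous.

Let $X_n\to X$ in $\D_+$. Then $C_n\to C$ and $\mu_n/C_n\to\mu/C$ narrowly, so the quantile functions $\hat\chi_n$ converge to $\hat\chi$ almost everywhere. Since $u_n\to u$ uniformly, $\hat\U_n\to\hat\U$ boundedly and almost everywhere. Hence $\tau(X_n)\to\tau(X)$.

If also $t_n\to t$, then \eqref{eq:mainlip} gives
\begin{equation*}
d_1(T_{t_n}X_n,T_tX)\le(1+\abs{t_n})\,d_1(X_n,X)+(1+\abs t)\,d_1(T_{t_n-t}X,X).
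\end{equation*}
The map $A_s$ changes the three coordinates of a point of $\Gamma(X)$ by at most $r_s=\abs s\norm u_{L^\infty}+s^2C/8$, $\abs sC/4$, and $0$, respectively. Therefore $\ell(T_sX,X)\le r_s$, and \eqref{eq:order} gives $\norm{u(s)-u}_{L^\infty}\le\abs sC/4+\sqrt{Cr_s}$. Thus $T_sX\to X$ as $s\to0$, and so $T_{t_n}X_n\to T_tX$.

(ii) Let $X_1,X_2\in\mathcal B_R$ and $\tau_j=\tau(X_j)$. The definition of $\tau$ gives
\begin{equation*}
\abs{\tau_j}\le6R^2,\qquad \abs{\tau_1-\tau_2}\le6R^3\,\dc(X_1,X_2).
\end{equation*}
By \eqref{eq:growth}, $PX_j\in\mathcal B_{R'}$ with $R'=R+\frac32R^3$. Subtracting the formulas \eqref{eq:pseudo} for two data $Y_1,Y_2\in\mathcal B_{R'}$ at times $s_1,s_2\in[-6R^2,6R^2]$, we find
\begin{equation*}
\dc(T_{s_1}Y_1,T_{s_2}Y_2)\le M\big(\dc(Y_1,Y_2)+\abs{s_1-s_2}\big),
\end{equation*}
where $M$ depends only on $R$. The choice $Y_j=X_j$, $s_j=-\tau_j$ gives the upper bound for $\dc^*$. The choice $Y_j=PX_j$, $s_j=\tau_j$ gives the lower bound.
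\end{proof}

Each of our conserved metrics has a restriction: $d_0$ needs equal energies and a tail condition, while $d_1^*$ excludes zero energy and does not dominate the $L^\infty$ distance. The last theorem shows that this cannot be avoided.

\begin{theorem}\label{thm:optimal}
Let $\delta$ be a metric on an invariant set $\mathcal S\subset\D$, and assume that \eqref{eq:lip} holds for all $t\ge0$ and $X_1,X_2\in\mathcal S$.

\textup{(i)} Suppose that $\delta(X_1,X_2)\ge\norm{u_1-u_2}_{L^\infty}$ on $\mathcal S$. If $\mathcal S$ contains two data of different energy, or all data of some energy $C>0$, then
\begin{equation*}
\liminf_{t\to\infty}\frac{K(t)}t>0 .
\end{equation*}

\textup{(ii)} Suppose that $\delta$ and $d_E$ define the same topology on $\mathcal S$. If $\mathcal S$ contains $\D_+$ and at least one datum of zero energy, then $K$ is unbounded.
\end{theorem}

\begin{proof}
(i) If $X_1,X_2\in\mathcal S$ have different energies, then \eqref{eq:growth} gives
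\begin{equation*}
K(t)\,\delta(X_1,X_2)\ge\frac t4\abs{C_1-C_2}-\norm{u_1}_{L^\infty}-\norm{u_2}_{L^\infty},
\end{equation*}
and the claim follows.

Now let $\mathcal S$ contain all data of energy $C>0$, and suppose that the claim fails. Choose $t_n>0$ with $K(t_n)\le4^{-n}t_n$ for $n\ge1$, and put
\begin{equation*}
m_n=2^{-n}C,\qquad R_n=\frac{m_nt_n^2}4,\qquad X_1=\Big(0,\sum_{n\ge1}m_n\delta_{R_n}\Big),\qquad X_2=(0,C\delta_0).
\end{equation*}
We have $(R_n,0,G_1(R_n))\in\Gamma(X_1)$. Since $G_1(R_n)+m_n\le C/2$, we also have $(0,0,G_1(R_n)+m_n)\in\Gamma(X_2)$. The difference of these points is $p=(R_n,0,-m_n)$, and $A_{t_n}p=(0,-m_nt_n/2,-m_n)$. By \eqref{eq:collision},
\begin{equation*}
\frac{m_nt_n}2\le\norm{u_1(t_n)-u_2(t_n)}_{L^\infty}\le4^{-n}t_n\,\delta(X_1,X_2).
\end{equation*}
Thus $\delta(X_1,X_2)\ge2^{n-1}C$ for every $n$, which is impossible.

(ii) A datum of zero energy has the form $X=(c,0)$ with $c$ constant, and it is a fixed point of the flow. The data $X_\alpha=(c,\alpha\delta_0)\in\D_+$ converge to $X$ as $\alpha\downarrow0$. If $K$ were bounded, $T_{4/\alpha}X_\alpha$ would converge to $X$ as well. But the solution with data $X_\alpha$ is $c+k_\alpha(t,x-ct)$, and $\norm{k_\alpha(4/\alpha,\dott)}_{L^\infty}=1$.
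\end{proof}

\begin{remark}
By \eqref{eq:identity}, any metric that dominates the $L^\infty$ distance and satisfies \eqref{eq:lip} with $K(t)=1+\lambda\abs t$ for all $t\in\Real$ dominates $d_\lambda$. So $d_\lambda$ is the smallest metric with these two properties.
\end{remark}

\begin{remark}
The proofs of \eqref{eq:identity} and Theorem~\ref{thm:compare} use only Proposition~\ref{prop:BHR} and the inequality $u_x^2\,dx\le\mu$. Both hold for the components $(u,\mu)$ of a conservative solution of the two-component HS system, see \cite{N}, so these results apply to them as well. We make no claim about dissipative solutions, for which Lemma~\ref{lem:graph} fails.
\end{remark}

We close with an application to the distance from the kink.

\begin{example}
For $X\in\D$ with energy $C$, \eqref{eq:identity} and \eqref{eq:tokink} give
\begin{equation*}
\sup_{t\ne0}\norm{u(t)-k_C(t)}_{L^\infty}^2=\sup_{x\in\Real}\Big\{u(x)^2+\max\big\{x\,\mu([x,\infty)),\,-x\,\mu((-\infty,x))\big\}\Big\},
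\end{equation*}
where $t=0$ may be omitted by continuity. Gao, Liu, and Wong \cite{GLW2}, who use a different normalization of the integral term, proved that this distance stays bounded under the tail condition defining $\D_C$. The formula gives the exact value of the bound and shows that the condition is necessary.

For the data $(0,\delta_0+2\delta_1)$ the right-hand side equals $2$. The explicit solution in the last example of \cite{CGH} satisfies $\norm{u(t)-k_3(t)}_{L^\infty}=\min\{\abs t,2/\abs t\}$, whose maximum is indeed $\sqrt2$. For the data $(0,\sum_{n\ge1}2^{-n}\delta_{2^n})$ the right-hand side also equals $2$. Here the first moment is infinite, so $\dc$ is not defined, yet the solution stays within distance $\sqrt2$ of $k_1$ for all time.
\end{example}

\begin{thebibliography}{99}

\bibitem{BS}
N.~P. Bhatia and G.~P. Szeg\H{o}, \emph{Stability Theory of Dynamical Systems}, Springer, Berlin, 1970.

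\bibitem{BC}
A.~Bressan and A.~Constantin, Global solutions of the Hunter--Saxton equation, SIAM J. Math. Anal. 37 (2005) 996--1026.

\bibitem{BHR}
A.~Bressan, H.~Holden, and X.~Raynaud, Lipschitz metric for the Hunter--Saxton equation, J. Math. Pures Appl. 94 (2010) 68--92.

\bibitem{CGH}
J.~A. Carrillo, K.~Grunert, and H.~Holden, A Lipschitz metric for the Hunter--Saxton equation, Comm. Partial Differential Equations 44 (2019) 309--334; arXiv:1612.02961.

\bibitem{F}
S.~Fitzpatrick, Representing monotone operators by convex functions, Proc. Centre Math. Anal. Austral. Nat. Univ. 20 (1988) 59--65.

\bibitem{GL}
Y.~Gao and H.~Liu, Existence, uniqueness and long-time behavior of the $\lambda$-dissipative solutions to the two-component Hunter--Saxton system, arXiv:2608.25420.

\bibitem{GLW1}
Y.~Gao, H.~Liu, and T.~K. Wong, Regularity structure of conservative solutions to the Hunter--Saxton equation, arXiv:2106.09228.

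\bibitem{GLW2}
Y.~Gao, H.~Liu, and T.~K. Wong, Asymptotic behavior of conservative solutions to the Hunter--Saxton equation, arXiv:2208.09868.

\bibitem{GH}
K.~Grunert and H.~Holden, Uniqueness of conservative solutions for the Hunter--Saxton equation, arXiv:2107.12681.

\bibitem{GN}
K.~Grunert and A.~Nordli, Existence and Lipschitz stability for $\alpha$-dissipative solutions of the two-component Hunter--Saxton system, arXiv:1610.05673.

\bibitem{GT1}
K.~Grunert and M.~Tandy, Lipschitz stability for the Hunter--Saxton equation, arXiv:2103.10227.

\bibitem{GT2}
K.~Grunert and M.~Tandy, A Lipschitz metric for $\alpha$-dissipative solutions to the Hunter--Saxton equation, arXiv:2302.07150.

\bibitem{HS}
J.~K. Hunter and R.~Saxton, Dynamics of director fields, SIAM J. Appl. Math. 51 (1991) 1498--1521.

\bibitem{HZ}
J.~K. Hunter and Y.~Zheng, On a nonlinear hyperbolic variational equation. I. Global existence of weak solutions, Arch. Rational Mech. Anal. 129 (1995) 305--353.

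\bibitem{N}
A.~Nordli, A Lipschitz metric for conservative solutions of the two-component Hunter--Saxton system, Methods Appl. Anal. 23 (2016) 215--232.

\bibitem{V}
A.~A. Vladimirov, Nonstationary dissipative evolution equations in a Hilbert space, Nonlinear Anal. 17 (1991) 499--518.

\bibitem{ZZ}
P.~Zhang and Y.~Zheng, Existence and uniqueness of solutions of an asymptotic equation arising from a variational wave equation with general data, Arch. Ration. Mech. Anal. 155 (2000) 49--83.

\end{thebibliography}
\end{document}
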